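# A necessary and sufficient condition for the central limit theorem for iterated random topical operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_n=A_n\cdots A_10$, where the $A_k$ are i.i.d. topical operators on $\mathbb R^d$ and $A_10$ is square integrable. Merlet proved that $x_n$ satisfies a central limit theorem, with a limit whose coordinates are equal, under the memory loss property. We show that this conclusion holds if and only if $\max x_n-\min x_n=o(\sqrt n)$ in probability. No contraction, coupling or stationary regime is needed. We also obtain an invariance principle, convergence of variances and an explicit nondegeneracy criterion. For max-plus matrices with square-integrable finite entries, we find the limit law with no structural assumption.

## 1. Introduction

A map $F:\mathbb R^d\to\mathbb R^{d'}$ is *topical* if it is order preserving and $F(x+a\mathbf 1)=F(x)+a\mathbf 1$ for all $a\in\mathbb R$. We write $\max x$ and $\min x$ for the extreme coordinates of $x$, $\|x\|$ for the sup norm, and $r(x)=\max x-\min x$.

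Let $A_1,A_2,\dots$ be i.i.d. topical self-maps of $\mathbb R^d$. Their law $\mu$ is a Borel measure for the topology of locally uniform convergence. Put
$$G_{m,n}=A_n\cdots A_{m+1},\qquad x_n=G_{0,n}0,\qquad R_n=r(x_n).$$
We ask when there are $\gamma\in\mathbb R$ and $\sigma\ge0$ such that
$$\frac{x_n-n\gamma\mathbf 1}{\sqrt n}\Rightarrow \sigma\mathcal N\mathbf 1,\qquad \mathcal N\text{ a standard real Gaussian}.\tag{CLT}$$

### Previous results

The sequence has the *memory loss property* (MLP) if, for some $n$, the map induced by $G_{0,n}$ on $\mathbb R^d/\mathbb R\mathbf 1$ is constant with positive probability.

- Resing et al. [R] proved a CLT for bounded max-plus matrices whose projective chain is aperiodic and uniformly $\Phi$-recurrent.
- Merlet [M1, Theorem 2.1] proved (CLT) under the MLP and a moment of order $4+\varepsilon$ for $A_10$. With a moment of order $6+\varepsilon$, he identified $\sigma^2$ as a limit of second moments and characterized $\sigma=0$ algebraically. Either moment condition can be replaced by $\sup_x|\phi(A_1x)-\phi(x)|\in L^2$, for a topical $\phi:\mathbb R^d\to\mathbb R$.
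- Merlet [M2], using Ishitani's theorem [I], proved (CLT) under the MLP and $A_10\in L^2$, and also treated mixing sequences. To my knowledge this is the best previous result for general topical operators.

For nonnegative matrices, which act topically in logarithmic coordinates, the CLT is known under a second moment when some product is strictly positive with positive probability [H, CDM]. For the norm of a product of invertible matrices, Barrientos and Malicet [BaM] need only an exponential moment and a simple top exponent. All these results rest on some form of contraction or coupling.

### New results

We assume throughout that $\mathbb E\|A_10\|^2<\infty$. This cannot be weakened, since for $d=1$ it is necessary for (CLT).

**Theorem 1.** *The following are equivalent.*

**(a)** *$R_n/\sqrt n\to0$ in probability.*

**(b)** *(CLT) holds for some $\gamma$ and $\sigma$.*

**(c)** *After enlarging the probability space, there are $\gamma\in\mathbb R$ and a martingale $(M_k)$, with $M_0=0$ and stationary ergodic square-integrable increments, such that*
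$$\mathbb E\max_{k\le n}\|x_k-(k\gamma+M_k)\mathbf 1\|^2=o(n).$$

**Corollary 2.** *Assume (a), and let $X^0$ be any random vector.*

1. *The processes $n^{-1/2}(G_{0,\lfloor nt\rfloor}X^0-nt\gamma\mathbf 1)$, $0\le t\le1$, converge in law to $\sigma B_t\mathbf 1$, where $B$ is a standard Brownian motion.*
2. *If $X^0\in L^2$ and $\phi:\mathbb R^d\to\mathbb R$ is topical, then $\frac1n\mathbb E(\phi(G_{0,n}X^0)-n\gamma)^2\to\sigma^2$.*
3. *$\sigma>0$ if and only if there are two products $F,F'$ of the same number of elements of $\operatorname{supp}\mu$ with $\max F0<\min F'0$.*

The next criterion makes (a) easy to check. It is a random analogue of the dominion condition of Akian, Gaubert and Hochart [AGH]. Let $\mathbf 1_I$ be the indicator vector of $I$.

**Proposition 3.** *Condition (a) holds whenever the chain induced on $\mathbb R^d/\mathbb R\mathbf 1$ has a stationary law. Such a law exists if, for every nonempty proper $I\subset\{1,\dots,d\}$, there is $n$ such that*
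$$\mathbb P\Big(\lim_{L\to\infty}\big[L-r(G_{0,n}(L\mathbf 1_I))\big]=+\infty\Big)>0.\tag{C}$$

Condition (C) holds if some $G_{0,n}$ has bounded projective image with positive probability. This is the hypothesis of the law of large numbers of Baccelli and Mairesse [BM], and it is already weaker than the MLP. The following examples go further. In both, the random parameters are square integrable.

- Let $A(a,b)=(a-\operatorname{arsinh}(a-b)+\eta,\ b+\eta')$. Then (C) holds, although every product acts on $\mathbb R^2/\mathbb R\mathbf 1$ as a bijection with Lipschitz constant exactly $1$.
- Let $A(a,b)=(a+\eta,\ \max(b,a+\zeta)+\eta)$, with $\zeta$ unbounded above. Then $R_n=\max(0,\zeta_1,\dots,\zeta_n)$. So (a) holds, but there is no stationary law.

For max-plus operators, $(Ax)_i=\max_j(A(i,j)+x_j)$, we can also describe what happens when (a) fails. The backward product $y_n=A_1\cdots A_n0$ has the same law as $x_n$.

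**Theorem 4.** *Let the $A_k$ be i.i.d. max-plus matrices with no row identically $-\infty$. Assume only that $\zeta_k=\max\{|A_k(i,j)|:A_k(i,j)>-\infty\}$ is square integrable. Then there exist*

- *a partially ordered set $\mathcal C$ with at most $d$ elements,*
- *a centred, possibly degenerate, Brownian motion $W=(W_c)_{c\in\mathcal C}$,*
- *a finitely valued random vector $\chi$ and random nonempty sets $\mathcal C_1,\dots,\mathcal C_d\subset\mathcal C$, independent of $W$,*

*such that, jointly with $\chi$,*
$$\frac{y_n-n\chi}{\sqrt n}\Rightarrow\Big(\max_{\substack{p\ge1\\ c_1<\dots<c_p\text{ in }\mathcal C_i}}\ \max_{0=s_0\le\dots\le s_p=1}\ \sum_{l=1}^p\big(W_{c_l}(s_l)-W_{c_l}(s_{l-1})\big)\Big)_{1\le i\le d}.$$

By Kingman's theorem, $\max\chi$ is a constant $\bar\gamma$. Hence $(\max x_n-n\bar\gamma)/\sqrt n$ always converges in law. Brownian last-passage functionals of this type go back to the work of Glynn and Whitt on tandem queues [GW].

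We do not treat dependent sequences, rates of convergence or local limit theorems.

### Method and standard tools

Condition (a) comes with no rate and gives no stationary regime. We compactify the projective space twice, once from the top coordinate and once from the bottom coordinate. This gives two stationary additive processes, each with only a one-sided moment bound. Comparing them over common excursions shows that the fluctuations have order at most $\sqrt n$. A compactness argument then produces $M$.

We use the following standard facts.

**(F1)** If $N_0=0,N_1,\dots,N_n$ is a martingale and $Q^2=\sum_k(N_k-N_{k-1})^2$, then $\lambda\mathbb P(Q>\lambda)\le c\,\mathbb E|N_n|$ (Burkholder) and $\mathbb E\max_k|N_k|\le c\,\mathbb EQ$ (Davis), with $c$ universal. See [Bu].

**(F2)** Consider a chain $(U_k)$ on a Polish space driven by i.i.d. measurable maps $A_k$. Every stationary law is a mixture of ergodic stationary laws. Under an ergodic one, the sequence $(U_{k-1},A_k)_{k\ge1}$ is ergodic. See [K].

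**(F3)** A real or vector martingale with stationary ergodic $L^2$ increments satisfies the functional CLT, with the covariance of one increment. See [Bi].

## 2. Preliminaries

Every topical map satisfies
$$F(y)+\min(x-y)\mathbf 1\le F(x)\le F(y)+\max(x-y)\mathbf 1.\tag{1}$$
It is therefore nonexpansive for both $\|\cdot\|$ and $r$.

**Lemma 5.** *There are a topical $h:\mathbb R^d\to\mathbb R$ with $h(0)=0$ and a number $\gamma$ such that $\mathbb Eh(A_1x)=h(x)+\gamma$ for all $x$.*

*Proof.* Topical functions vanishing at $0$ are 1-Lipschitz, and form a convex compact set for locally uniform convergence. The affine map $h\mapsto\mathbb Eh(A_1\,\cdot)-\mathbb Eh(A_10)$ preserves this set. It is continuous by dominated convergence, since $|h(A_1x)|\le\|A_10\|+\|x\|$. By the Markov–Kakutani theorem it has a fixed point. ∎

**Normalization.** Until the end of Section 6, we replace $A_k$ by $A_k-\gamma\mathbf 1$. Then $S_k=h(x_k)$ is a centred $L^2$ martingale, and
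$$\min x_k\le S_k\le\max x_k,\qquad 0\le\mathbb E\max(\pm x_k)\le\mathbb ER_k.\tag{2}$$

Let $\mathcal F_k$ be generated by $A_1,\dots,A_k$ and a $\sigma$-field $\mathcal F_0$ independent of all the $A_j$. Let $\theta$ denote the time shift. For a nonnegative process write $Y_n^*=\max_{k\le n}Y_k$. Set
$$\xi_k=\|A_k0\|,\qquad x_n^*=\max_{k\le n}\|x_k\|,\qquad \ell_n^2=1\vee\max_{1\le k\le n}\frac{\mathbb E(x_k^*)^2}{k},$$
with $\xi_0=0$. Since $\xi_1\in L^2$, we have $\mathbb E(\xi_n^*)^2=o(n)$. Also $\mathbb E\xi_1^2\le\ell_n^2$.

The next lemma adapts Hoffmann-Jørgensen's inequality [HJ] and the good-$\lambda$ method [Bu].

**Lemma 6.** *Let $Y_k$ be one of $\|x_k\|$, $R_k$ and $r(A_1\cdots A_k0)$. For every stopping time $\tau$, integer $m\ge0$ and $\lambda>0$,*
$$\mathbb P(Y_\tau^*>3\lambda,\ \tau\le m)\le\mathbb P(Y_\tau^*>\lambda)\,\mathbb P(Y_m^*>\lambda)+\mathbb P(2\xi_\tau^*>\lambda).\tag{3}$$
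*Consequently:*

**(i)** *If $\mathbb P(Y_n^*>a)\le1/18$, then $\mathbb E(Y_n^*)^2\le18a^2+72\,\mathbb E(\xi_n^*)^2$.*

**(ii)** *If $\tau\le n$, then $\mathbb E(x_\tau^*)^2\le400\,\ell_n^2\,\mathbb E\tau$.*

*Proof.* By (1), in each case $Y_{k+j}\le Y_k+Y_j\circ\theta^k$ and $Y_1\le2\xi_1$. In particular each $Y_k$ is in $L^2$.

Let $\rho$ be the first $k$ with $Y_k>\lambda$. Suppose that $Y_\tau^*>3\lambda$, $\tau\le m$ and $2\xi_\tau^*\le\lambda$. Then $\rho\le\tau$ and $Y_\rho\le2\lambda$, so $Y_m^*\circ\theta^\rho>\lambda$. The event $\{\rho\le\tau\}$ is in $\mathcal F_\rho$, and the operators after time $\rho$ form an independent copy of the sequence. This proves (3).

For (i), take $\tau=m=n$ to get
$$\mathbb P(Y_n^*>3\lambda)\le 1_{\{\lambda<a\}}+\tfrac1{18}\mathbb P(Y_n^*>\lambda)+\mathbb P(2\xi_n^*>\lambda).$$
Integrate against $2\lambda\,d\lambda$. The left side gives $\frac19\mathbb E(Y_n^*)^2$, and (i) follows.

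For (ii), take $m=n\wedge\lfloor\lambda^2/(18\ell_n^2)\rfloor$. Chebyshev's inequality gives $\mathbb P(x_m^*>\lambda)\le1/18$. Hence
$$\mathbb P(x_\tau^*>3\lambda)\le\tfrac1{18}\mathbb P(x_\tau^*>\lambda)+\mathbb P(2\xi_\tau^*>\lambda)+\mathbb P(18\ell_n^2\tau>\lambda^2).$$
Integrate again, using $\mathbb E(\xi_\tau^*)^2\le\mathbb E\sum_{k\le\tau}\xi_k^2\le\ell_n^2\mathbb E\tau$. This gives (ii) with constant $18\cdot22$. ∎

**Lemma 7.** *Under (a), $\mathbb ER_n^2=o(n)$ and $\mathbb E(R_n^*)^2=o(n\ell_n^2)$.*

*Proof.* Fix $\varepsilon>0$. By (a), $p_n=\max_{k\le n}\mathbb P(R_k>\varepsilon\sqrt n)\to0$.

The variable $Y_k=r(A_1\cdots A_k0)$ has the law of $R_k$. By (1), it satisfies the two-sided bound $|Y_n-Y_k|\le Y_{n-k}\circ\theta^k$. Decomposing at the first $k$ with $Y_k>2\varepsilon\sqrt n$, as in Ottaviani's inequality, gives
$$(1-p_n)\,\mathbb P(Y_n^*>2\varepsilon\sqrt n)\le p_n.$$
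Lemma 6(i) now proves the first assertion.

For the second, fix an integer $q$, and put $m=\lceil n/q\rceil$ and $\lambda=\varepsilon\sqrt n\,\ell_n$. For $jm\le k\le(j+1)m$ we have $R_k\le R_{jm}+2x_m^*\circ\theta^{jm}$. For large $n$, (3) and Chebyshev's inequality therefore give
$$\mathbb P(R_n^*>7\lambda)\le qp_n+q\Big[\Big(\frac m{\varepsilon^2n}\Big)^2+\mathbb P(2\xi_n^*>\lambda)\Big].$$
The right side tends to $1/(q\varepsilon^4)$. Since $q$ is arbitrary, $R_n^*/(\sqrt n\,\ell_n)\to0$ in probability. Apply Lemma 6(i) again. ∎

## 3. Two stationary processes

A topical map extends to $[-\infty,\infty)^d$ by
$$F(u)=\inf\{F(y):y\in\mathbb R^d,\ y\ge u\}.$$
The extension is order preserving and additively homogeneous. It is also continuous [BNS]. Indeed, if $u^j\to u$ and $y\ge u$ is finite, then eventually $u-\varepsilon\mathbf 1\le u^j\le y+\varepsilon\mathbf 1$. By continuity, extension commutes with composition.

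Let $\Delta=\{u\in[-\infty,0]^d:\max u=0\}$, a compact space. For $u\in\Delta$, put
$$g(A,u)=\max Au\in[-\infty,\|A0\|].$$
Put $A\cdot u=Au-g(A,u)\mathbf 1$ if $g(A,u)$ is finite, and $A\cdot u=0$ otherwise.

Write $A^+=A$ and $A^-x=-A(-x)$. Both maps are topical, and $G^\pm_{m,n}0=\pm G_{m,n}0$. Consider the Markov chain $U_k=(U_k^+,U_k^-)$ on $\Delta^2$ defined by
$$U_k^\pm=A_k^\pm\cdot U_{k-1}^\pm.$$
Set $g_k^\pm=g(A_k^\pm,U_{k-1}^\pm)$ and $\bar g^\pm(u)=\mathbb Eg(A_1^\pm,u^\pm)$. The next lemma follows an idea of Furstenberg and Kifer [FK].

**Lemma 8.** *The chain has a stationary law $\nu_0$ with $\int\bar g^\pm d\nu_0\ge0$ for both signs, carried by the set*
$$\Sigma=\{u\in\Delta^2:\ u_i^++u_i^-\text{ does not depend on }i\}.$$
*Under (a), it has an ergodic stationary law $\nu$ with $\int\bar g^\pm d\nu=0$ for both signs.*

*Proof.* Start the chain at $(0,0)$. Then $U_k^\pm=\pm x_k-\max(\pm x_k)\mathbf 1$, so the chain stays in the closed set $\Sigma$. Let $\nu_n$ be the average of its laws at times $0,\dots,n-1$, and let $\nu_0$ be a weak limit point. By telescoping and (2),
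$$\int\bar g^\pm d\nu_n=\tfrac1n\mathbb E\max(\pm x_n)\ge0.$$
The functions $\bar g^\pm$ are bounded above, and upper semicontinuous by Fatou's lemma. Hence $\int\bar g^\pm d\nu_0\ge0$.

In particular, for $\nu_0$-almost every $u$, both $g(A_1^\pm,u^\pm)$ are almost surely finite. Let $\Pi$ be the transition operator, and let $\psi$ be continuous on $\Delta^2$. The bounded function $\Pi\psi$ is continuous at every such $u$. So we may pass to the limit in $\nu_n(\Pi\psi)-\nu_n(\psi)=O(1/n)$, and $\nu_0$ is stationary.

Now take any stationary law $\nu'$ and a sign for which $\int\bar g^\pm d\nu'>-\infty$. Under $\nu'$, the $g_k^\pm$ are integrable. Since $U_a^\pm\le0$,
$$\sum_{a<k\le b}g_k^\pm=\max G^\pm_{a,b}U_a^\pm\le\max(\pm G_{a,b}0).\tag{4}$$
Thus $n\int\bar g^\pm d\nu'\le\mathbb ER_n$. Under (a), Lemma 7 shows that both integrals are at most $0$ for every stationary law. So both vanish for almost every ergodic component of $\nu_0$. ∎

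**From now until the end of Section 5, assume (a).** Let $U_0$ be $\mathcal F_0$-measurable with law $\nu$. Put
$$\delta_n=\max_{m\le n}\mathbb ER_m=o(\sqrt n),\qquad T_n^\pm=g_1^\pm+\dots+g_n^\pm.$$
Both $T_n^\pm$ and $\pm S_n$ are centred and lie below $\max(\pm x_n)$. Hence, by (2),
$$\mathbb E|T_n^\pm\mp S_n|\le2\delta_n.\tag{5}$$

We approximate $T^\pm$ by martingales, using Cesàro averages as in Wu and Woodroofe [WW]. Define
$$v_m^\pm(u)=\mathbb E\max G^\pm_{0,m}u,\qquad f_n^\pm=\frac1n\sum_{m=0}^{n-1}v_m^\pm.$$
These functions on $[-\infty,\infty)^d$ are order preserving and additively homogeneous, and may take the value $-\infty$.

The variable $v_m^\pm(U_0^\pm)=\mathbb E[T_m^\pm\mid U_0]$ is centred and bounded above by $\delta_m$. Therefore
$$\mathbb E|v_m^\pm(U_0^\pm)|\le2\delta_m,\qquad\mathbb E|f_n^\pm(U_0^\pm)|\le2\delta_n.\tag{6}$$
Moreover $v_0^\pm=0$ on $\Delta$, and $\mathbb E[g_k^\pm+v_m^\pm(U_k^\pm)\mid\mathcal F_{k-1}]=v_{m+1}^\pm(U_{k-1}^\pm)$. So, for each $n$, the variables
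$$D_{n,k}^\pm=g_k^\pm+f_n^\pm(U_k^\pm)-f_n^\pm(U_{k-1}^\pm)-\tfrac1nv_n^\pm(U_{k-1}^\pm)\tag{7}$$
form a stationary sequence of integrable martingale differences.

Suppressing $n$ from the notation, put
$$N_k^\pm=\pm S_k-\sum_{j\le k}D_{n,j}^\pm,\qquad V^\pm=\frac1n\sum_{k=1}^n|v_n^\pm(U_{k-1}^\pm)|.$$
The processes $N^\pm$ are martingales. By (5) and (6),
$$\mathbb E|N_n^\pm|\le8\delta_n,\qquad\mathbb EV^\pm\le2\delta_n.\tag{8}$$

Finally, $\Delta$ is the disjoint union of finitely many *faces*
$$\Delta_I=\{u\in\Delta:\ u_i>-\infty\iff i\in I\},\qquad I\ne\emptyset.$$
Let $0_I$ equal $0$ on $I$ and $-\infty$ elsewhere. Monotonicity and homogeneity give
$$f_n^\pm(0_I)+\min_{i\in I}u_i\le f_n^\pm(u)\le f_n^\pm(0_I)\qquad(u\in\Delta_I).\tag{9}$$

## 4. The fluctuations have order at most $\sqrt n$

**Proposition 9.** *Under (a), $\ell=\sup_n\ell_n$ is finite.*

*Proof.* Suppose instead that $\ell_n\to\infty$.

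**Step 1: excursions.** Choose sets $I^+,I^-$ and a constant $C$ such that
$$K=\{u\in\Delta_{I^+}\times\Delta_{I^-}:\ u_i^\pm\ge-C\text{ for }i\in I^\pm\}$$
has positive $\nu$-measure. This is possible because countably many such sets cover $\Delta^2$. Let $\tau=\min\{k\ge1:U_k\in K\}$. By ergodicity $\tau$ is almost surely finite, and Kac's formula gives $\mathbb E[\tau;\,U_0\in K]=1$.

Fix $n$. Put $\tau_0=0$ and $\tau_{j+1}=n\wedge\min\{k>\tau_j:U_k\in K\}$. For a real process $Z$, write
$$Q(Z)^2=\sum_j(Z_{\tau_{j+1}}-Z_{\tau_j})^2.$$
Also put
$$H_n^2=\sum_j1_{\{U_{\tau_j}\in K\}}\|G_{\tau_j,\tau_{j+1}}0\|^2.$$

Consider a nonempty interval $(a,b]=(\tau_j,\tau_{j+1}]$ with $U_a,U_b\in K$. By (9), $f_n^\pm(U_b^\pm)-f_n^\pm(U_a^\pm)\le C$. So (4) and (7) give, for both signs,
$$\pm(S_b-S_a)\le|N_b^\pm-N_a^\pm|+\|G_{a,b}0\|+C+\frac1n\sum_{a<k\le b}|v_n^\pm(U_{k-1}^\pm)|.$$
Together, these two inequalities bound $|S_b-S_a|$.

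Only the first and last nonempty intervals can fail to have both endpoints in $K$. On the first, $|S_b-S_a|\le x_\tau^*$. On the last, if it is not also the first, we have $U_a\in K$, and (1) and (2) give $|S_b-S_a|\le R_n^*+\|G_{a,b}0\|$. Minkowski's inequality now yields
$$Q(S)\le Q(N^+)+Q(N^-)+V^++V^-+C\sqrt n+x_\tau^*+R_n^*+H_n.\tag{10}$$

**Step 2: $\mathbb EH_n^2=o(n\ell_n^2)$.** Each time $a<n$ with $U_a\in K$ contributes at most $(x^*_{\tau\wedge n})^2\circ\theta^a$ to $H_n^2$. By stationarity,
$$\mathbb EH_n^2\le n\,\mathbb E[(x^*_{\tau\wedge n})^2;\,U_0\in K].$$
Fix an integer $L$. The variable $\tau'=(\tau\wedge n-L)_+1_{\{U_0\in K\}}$ is a stopping time for $(\mathcal F_{L+k})_{k\ge0}$, and $\tau'\le n$. On $\{U_0\in K\}$,
$$x^*_{\tau\wedge n}\le x_L^*+\max_{k\le\tau'}\|G_{L,L+k}0\|.$$
Lemma 6(ii), applied to the shifted sequence, gives
$$\frac{\mathbb EH_n^2}{n\ell_n^2}\le\frac{2\,\mathbb E(x_L^*)^2}{\ell_n^2}+800\,\mathbb E[(\tau-L)_+;\,U_0\in K].$$
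Let $n\to\infty$, and then let $L\to\infty$ using Kac's formula. This proves the claim.

**Step 3: contradiction.** Apply (F1) to the martingales $(N^\pm_{\tau_j})_j$. By (8), $Q(N^\pm)/\sqrt n$ and $V^\pm/\sqrt n$ tend to $0$ in probability. By Lemma 7 and Step 2, every other term on the right of (10) is $o(\sqrt n\,\ell_n)$ in probability. Hence $Q(S)/(\sqrt n\,\ell_n)\to0$ in probability.

Since $\mathbb EQ(S)^2=\mathbb ES_n^2\le n\ell_n^2$, this convergence also holds in $L^1$. Davis's inequality for $(S_{\tau_j})_j$ gives $\mathbb E|S_n|=o(\sqrt n\,\ell_n)$. By Doob's inequality, $\max_{k\le n}|S_k|=o(\sqrt n\,\ell_n)$ in probability.

Now $x_n^*\le\max_{k\le n}|S_k|+R_n^*$. So Lemma 7 and Lemma 6(i) give
$$\mathbb E(x_n^*)^2=o(n\ell_n^2).$$
But $\ell_n\to\infty$ forces $\mathbb E(x_n^*)^2=n\ell_n^2$ for infinitely many $n$. This is a contradiction. ∎

## 5. Proofs of Theorem 1 and Corollary 2

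The implication (c)⇒(b) follows from (F3). The implication (b)⇒(a) holds because $r$ is continuous and vanishes on $\mathbb R\mathbf 1$. We prove (a)⇒(c). We now use only the sign $+$, and omit it.

**Step 1: tightness.** Put $s_k=S_k-S_{k-1}$. Let $\kappa=\kappa_n$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Proposition 9 gives $\mathbb Es_\kappa^2\le\ell^2$. By (8) and (F1), $\frac1n\sum_{k\le n}(s_k-D_{n,k})^2\to0$ in probability. Hence
$$s_\kappa-D_{n,\kappa}\to0\quad\text{in probability}.\tag{11}$$
Since $D_{n,\kappa}$ has the law of $D_{n,1}$, the sequence $(D_{n,1})_n$ is tight. By (6) and (7), so is $(f_n(U_1)-f_n(U_0))_n$. By stationarity, $(f_n(U_k)-f_n(U_0))_n$ is tight for every fixed $k$.

**Step 2: a limit of the $f_n$.** Call a face *charged* if it contains $U_0$ with positive probability. By (6) and (9), $f_n$ is finite on each charged face $\Delta_I$. It is 1-Lipschitz there in the coordinates indexed by $I$.

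Let $\Delta_I$ and $\Delta_J$ be charged. By ergodicity, there is $k$ with $\mathbb P(U_0\in\Delta_I,\ U_k\in\Delta_J)>0$. On this event, by (9), the number $f_n(0_J)-f_n(0_I)$ differs from $f_n(U_k)-f_n(U_0)$ by at most a finite random variable that does not depend on $n$. Step 1 therefore shows that $f_n(0_J)-f_n(0_I)$ is bounded in $n$.

Fix one charged face $\Delta_I$. By Arzelà–Ascoli, a subsequence of $f_n-f_n(0_I)$ converges pointwise on the union of the charged faces. The limit $f$ is finite, and bounded above by (9). Define
$$D_k=g_k+f(U_k)-f(U_{k-1}).$$
This is a fixed function of $(U_{k-1},A_k)$, so $(D_k)$ is stationary and ergodic. Along the subsequence, $D_{n,1}\to D_1$ in probability.

**Step 3: the $D_k$ are $L^2$ martingale differences.** By (11) and stationarity, $s_\kappa-D_\kappa\to0$ in probability along the subsequence. Since $D_\kappa$ has the law of $D_1$, Fatou's lemma gives $\mathbb ED_1^2\le\ell^2$. Thus $s_\kappa-D_\kappa$ is bounded in $L^2$, and tends to $0$ in $L^1$ along the subsequence. For every bounded measurable $\psi$,
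$$\mathbb E[\psi(U_0)D_1]=\mathbb E[\psi(U_{\kappa-1})(D_\kappa-s_\kappa)]\to0.$$
Hence $\mathbb E[D_k\mid\mathcal F_{k-1}]=\mathbb E[D_k\mid U_{k-1}]=0$.

**Step 4: approximation along the full sequence.** Put
$$M_n=D_1+\dots+D_n=T_n+f(U_n)-f(U_0).\tag{12}$$
By (5) and the stationarity of $f(U_n)$, we have $(S_n-M_n)/\sqrt n\to0$ in probability, as $n\to\infty$ through all integers.

The variables $M_n^2/n$ are uniformly integrable, since by (F3) they converge in law to a variable with the same mean. For $S_n^2/n$, inequality (3) and Proposition 9 give
$$\mathbb P(x_n^*>3t\sqrt n)\le\ell^4t^{-4}+n\,\mathbb P(2\xi_1>t\sqrt n).$$
The integral of the right side against $2t\,dt$ over $[t_0,\infty)$ is at most
$$\ell^4t_0^{-2}+4\,\mathbb E[\xi_1^2;\,2\xi_1>t_0],$$
uniformly in $n$. So $(x_n^*)^2/n$, and hence $S_n^2/n$, is uniformly integrable.

It follows that $\mathbb E(S_n-M_n)^2=o(n)$. Finally,
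$$\|x_k-M_k\mathbf 1\|\le R_k+|S_k-M_k|.$$
Doob's $L^2$ inequality, Lemma 7 and Proposition 9 give (c). This proves Theorem 1, with $\sigma^2=\mathbb ED_1^2$. ∎

**Proof of Corollary 2.** Parts 1 and 2 follow from (c), (F3) and the bounds
$$\|G_{0,n}X^0-x_n\|\le\|X^0\|,\qquad|\phi(x)-M_n|\le|\phi(0)|+\|x-M_n\mathbf 1\|.$$

For part 3, suppose first that $\sigma>0$. By (CLT), both $\{\max x_n<0\}$ and $\{\min x_n>0\}$ have positive probability for large $n$. This provides $F$ and $F'$.

Suppose now that $\sigma=0$. Then $M=0$, and (4) and (12) give
$$\max x_n\ge T_n\ge f(U_0)-\sup f\quad\text{almost surely}.$$
Since $x_n$ is independent of $U_0$, there is a constant $b$ such that $\max x_n\ge-b$ almost surely for every $n$.

If $\mathbb P(\max x_m<-\varepsilon)>0$ for some $m$ and $\varepsilon>0$, then (1) and independence give $\mathbb P(\max x_{km}<-k\varepsilon)>0$ for every $k$. This is impossible. So $\max x_n\ge0$ almost surely for every $n$. The same argument for the operators $A_k^-$ gives $\min x_n\le0$.

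Since $x_n$ depends continuously on $(A_1,\dots,A_n)$, we get $\min F'0\le0\le\max F0$ for all products $F,F'$ of elements of the support. Comparisons between products of equal length are unaffected by the normalization $\gamma=0$. This proves part 3. ∎

## 6. Proof of Proposition 3

Suppose that the class of $X^0$ has a stationary law and that $X^0$ is independent of the operators. Then $R_n\le r(G_{0,n}X^0)+r(X^0)$, so $(R_n)$ is tight and (a) holds.

Now assume (C). Let $U_0$ have the law $\nu_0$ of Lemma 8, whose construction did not use (a). By (4), both $\max G^\pm_{0,n}U_0^\pm$ are almost surely finite for every $n$.

On $\Sigma$, either both vectors are finite, or their sets of finite coordinates are disjoint. Suppose that the second case has positive probability. Then, for some nonempty proper $I$, with positive probability $U_0^+\le0_I$ and $U_0^-\le0_{I^c}$. By independence and monotonicity, $\max G^+_{0,n}0_I$ and $\max G^-_{0,n}0_{I^c}$ are almost surely finite for every $n$. But
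$$r(G_{0,n}(L\mathbf 1_I))-L=\max G^+_{0,n}(-L\mathbf 1_{I^c})+\max G^-_{0,n}(-L\mathbf 1_I).$$
As $L\to\infty$, the right side decreases to the sum of those two finite quantities. This contradicts (C).

Thus $U_0^+\in\mathbb R^d$ almost surely, and its class modulo $\mathbb R\mathbf 1$ has a stationary law. ∎

## 7. Proof of Theorem 4

All matrix products in this section are max-plus products. Constants in $O(\cdot)$ are deterministic.

**Step 1: blocks with a fixed pattern.** The *pattern* $\pi(A)$ is the Boolean matrix marking the finite entries of $A$. The map $\pi$ is multiplicative. Let $\mathcal S$ be the finite semigroup generated by the patterns of positive probability. Choose an idempotent $e$ in its minimal ideal. By the Rees–Suschkewitsch theorem, $e\mathcal Se$ is a group with identity $e$. Write $e$ as the product of a word $w$ of $m$ patterns, each of positive probability.

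Divide $A_1,A_2,\dots$ into consecutive windows of length $2m$. Cut the sequence at the midpoint of every window whose patterns read $ww$. Conditionally on reading $ww$, the two halves of a window are independent. Hence the pieces after the first are i.i.d. and independent of the first. Their products have patterns in $e\mathcal Se$.

Group these later pieces successively, closing a group as soon as its product has pattern $e$. The number of pieces in a group is the return time of a random walk on a finite group, so it has exponential tails. We obtain a factorization
$$A_1A_2\cdots=B_0B_1B_2\cdots.$$
The blocks with $j\ge1$ are i.i.d. and independent of the initial block. Their patterns satisfy
$$\pi(B_j)=e\quad(j\ge1),\qquad\pi(B_0)e=\pi(B_0).$$

Let $Z_j$ be the sum of $1+\zeta_k$ over block $j$. It bounds both the length of the block and the absolute values of the finite entries of $B_j$. By Wald's identities, $Z_j\in L^2$. Hence
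$$\varepsilon_n=\max_{j\le n+1}Z_j=o(\sqrt n)\quad\text{in probability}.$$

Let $t_k$ be the total length of blocks $1,\dots,k$. For large $n$, let $N=N(n)$ be the index of the last block completed by time $n$. Then $N/n\to1/\mathbb Et_1$ almost surely, and
$$t_N=n+O(\varepsilon_n),\qquad y_n=B_0\cdots B_N0+O(\varepsilon_n).$$

**Step 2: classes.** Write $i\to j$ when $e_{ij}=1$. This relation is transitive because $e^2=e$. The vertices with $i\to i$ split into classes of mutually related vertices. Let $\mathcal C$ be the set of these classes, with $c<c'$ when $c\ne c'$ and $c\to c'$.

For $j\ge1$, the submatrix $B_j^c$ indexed by $c\times c$ has only finite entries. Let $L_c(k)$ be the largest entry of $B_1^c\cdots B_k^c$, with $L_c(0)=0$. Changing one endpoint of a path inside $c$ changes only one arc. Therefore, for $0\le a<b\le N$,
$$\text{every entry of }B_{a+1}^c\cdots B_b^c\text{ equals }L_c(b)-L_c(a)+O(\varepsilon_n).\tag{13}$$

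**Step 3: a joint invariance principle.** The row vectors $X_k^c=X_0^cB_1^c\cdots B_k^c$ are iterates of i.i.d. topical maps, and $r(X_k^c)\le2Z_k$ for $k\ge1$. Their joint projective chain, over all $c\in\mathcal C$, is Feller and tight. It therefore has an ergodic stationary law. Start from this law, independently of the blocks, with $\max X_0^c=0$. Then $X_0^c\in L^2$.

Lemma 5 provides topical functions $h_c$ and constants $\alpha_c$ such that each $h_c(X_k^c)-k\alpha_c$ is a martingale. Together with $t_k-k\mathbb Et_1$, these form a vector martingale with stationary ergodic $L^2$ increments. Also
$$|h_c(X_k^c)-L_c(k)|\le2Z_k+\|X_0^c\|.$$
Put $\gamma_c=\alpha_c/\mathbb Et_1$ and $\tilde L_c(k)=L_c(k)-\gamma_ct_k$. By (F3) and the convergence of $N/n$,
$$\big(n^{-1/2}\tilde L_c(\lfloor sN\rfloor)\big)_{c\in\mathcal C,\ 0\le s\le1}\Rightarrow W.\tag{14}$$
This holds jointly with $B_0$, and $W$ is a centred Brownian motion independent of $B_0$.

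**Step 4: optimization over paths.** Let $\mathcal R_i$ be the set of classes $c$ such that $B_0(i,j)$ is finite for all $j\in c$. No row is empty and $\pi(B_0)e=\pi(B_0)$. So $\mathcal R_i$ is nonempty, and it contains every class that a path of finite weight from $i$ can visit after crossing $B_0$. We claim that, for $N\ge d$,
$$(y_n)_i=\max_{c_1<\dots<c_p\text{ in }\mathcal R_i}\ \max_{0=k_0\le\dots\le k_p=N}\ \sum_l\big(L_{c_l}(k_l)-L_{c_l}(k_{l-1})\big)+O(\varepsilon_n).\tag{15}$$

By transitivity, a path through $B_1,\dots,B_N$ visits each vertex outside the classes at most once. It visits an increasing chain of classes, each during one time interval. At most $d$ of its arcs are not inside a class, and each such arc has weight $O(\varepsilon_n)$. So (13) gives the upper bound in (15).

Conversely, given a chain and times $k_l$, discard the empty intervals. Paths inside the remaining classes can be joined by changing one arc at each junction, since $c<c'$ makes all arcs from $c$ to $c'$ available. This gives the lower bound.

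Define
$$\chi_i=\max_{c\in\mathcal R_i}\gamma_c,\qquad\mathcal C_i=\{c\in\mathcal R_i:\gamma_c=\chi_i\}.$$
These depend only on $\pi(B_0)$. After subtracting $n\chi_i$, the sum in (15) becomes
$$\sum_l\big(\tilde L_{c_l}(k_l)-\tilde L_{c_l}(k_{l-1})\big)-\sum_l(\chi_i-\gamma_{c_l})(t_{k_l}-t_{k_{l-1}})+O(\varepsilon_n).$$

By (14), the first sum is $O(\sqrt n)$ in probability, uniformly over chains and times. The second sum vanishes for chains in $\mathcal C_i$. In general it is at least a positive constant times the number of blocks spent outside $\mathcal C_i$. A maximizer therefore spends $O(\sqrt n)$ blocks outside $\mathcal C_i$, in probability.

Reassign those blocks to neighbouring classes of the chain that belong to $\mathcal C_i$. This removes the second sum. It changes the first by $o(\sqrt n)$ in probability, because the limit in (14) is continuous.

Thus, up to $o(\sqrt n)$ in probability, $(y_n)_i-n\chi_i$ is the maximum of the first sum over chains in $\mathcal C_i$. The theorem follows from (14) and the continuous mapping theorem. ∎
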